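\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{as}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cusps}{\mathcal{C}}
\newcommand{\smat}{\mathfrak{S}}
\newcommand{\fa}{\mathfrak{a}}
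\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Gq}{\mathsf{G}}
\newcommand{\Hq}{\mathsf{H}}
\newcommand{\mat}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}
\newcommand{\smm}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\R}{Re}
\DeclareMathOperator{\I}{Im}

\begin{document}

\title[The spectrum of a Kleinian group does not detect torsion]{The spectrum and scattering determinant of a cofinite Kleinian group do not detect torsion}
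\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed hyperbolic orbifold with singular points is never isospectral to a closed hyperbolic manifold. We show that this fails in finite volume. In infinitely many commensurability classes of Bianchi groups we construct a singular hyperbolic three-orbifold and a hyperbolic three-manifold with the same eigenvalues and the same scattering determinant. In the Selberg trace formula, the contribution of the singular set is cancelled exactly by a change in the shapes of the cusps. For example, a subgroup of index six in $\PSL(2,\ZZ[\sqrt{-17}])$, whose singular set has length $16\log(4+\sqrt{17})$, is isospectral to a torsion-free group. Twisting by a cubic character gives examples with purely discrete spectrum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Whether the Laplace spectrum can tell an orbifold with singular points from a manifold is an old question of spectral geometry (\cite{DGGW}, \cite{RSW}, \cite{LM}). For closed spaces modelled on a fixed geometry it is well understood. Gordon and Rossetti \cite{GoRo} deduced from Donnelly's heat expansion \cite{Donnelly} that a closed singular orbifold is never isospectral to a closed manifold with which it shares a Riemannian cover. In particular, the spectrum of a cocompact Kleinian group decides whether the group has torsion. For cocompact Fuchsian groups it even gives the orders of all the cone points \cite{DS}. Finer features of the singular set can be lost in higher dimensions (\cite{SSW}, \cite{RSW}, \cite{BP}), but in those examples both spaces are singular.

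The argument of Gordon and Rossetti needs compactness. It leaves open the case of hyperbolic three-orbifolds of finite volume, which includes the Bianchi orbifolds. The purpose of this paper is to settle that case. The answer is the opposite of the one for closed orbifolds.

The reason can be seen in the Selberg trace formula. In dimension three, an elliptic conjugacy class that fixes no cusp contributes a positive multiple of the value of the test function at the origin. For a cocompact group no other term has this form, so torsion cannot be hidden. A cusp, however, contributes a term of the same form. Its coefficient is a regularized lattice sum, and depends on the conformal shape of the cusp torus. Thus a singular set could be paid for by a change of cusp shapes. The difficulty is that Mostow rigidity leaves no parameter to adjust, and that infinitely many other terms must match as well.

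We now fix terminology. Let $\HH=\{z+rj : z\in\CC,\ r>0\}$ be hyperbolic three-space and $\Delta\ge 0$ its Laplacian. A cofinite Kleinian group is a lattice $\Gamma$ in $\PSL(2,\CC)$. For a unitary representation $\chi$ of $\Gamma$ on a finite-dimensional space $V$, we write $\hil(\Gamma,\chi)$ for the space of functions $f:\HH\to V$ that satisfy $f(\gamma P)=\chi(\gamma)f(P)$ and are square integrable modulo $\Gamma$. The \emph{eigenvalues of $\Gamma$} are those of $\Delta$ on $\hil(\Gamma,1)=L^2(\Gamma\backslash\HH)$. They include the eigenvalues embedded in the continuous spectrum.

We say that $\Gamma$ has \emph{torus cusps} if it is not cocompact and no elliptic element fixes a cusp. Suppose this is so, and number the cusp classes $\alpha=1,\dots,k$. After moving the $\alpha$-th cusp to $\infty$ and rescaling, its stabilizer $\Gamma_\alpha$ is the group of translations by a lattice $\Lambda_\alpha\subset\CC$ of area one. Let $y_\alpha$ be the height $r$ in these coordinates. The Eisenstein series
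$$
E_\alpha(P,s)=\sum_{\gamma\in\Gamma_\alpha\backslash\Gamma}y_\alpha(\gamma P)^{1+s},\qquad \R(s)>1,
$$
has constant term $\delta_{\alpha\beta}\,y_\beta^{1+s}+\smat_{\beta\alpha}(s)\,y_\beta^{1-s}$ at the cusp $\beta$. The matrix $\smat(s)$ is meromorphic on $\CC$, is regular on the imaginary axis, and satisfies $\smat(s)\smat(-s)=I$ \cite[Chapter 6]{EGM}. The \emph{scattering determinant} is $\phi(s)=\det\smat(s)$.

We call two such groups, or their quotients, \emph{isospectral} if they have the same eigenvalues with the same multiplicities, the same number of cusps, and the same scattering determinant.\footnote{The two Laplacians are then unitarily equivalent, since the continuous spectrum is absolutely continuous on $[1,\infty)$ with multiplicity $k$. The scattering poles also agree. Isospectral pairs of cusped \emph{manifolds} were constructed by Garoufalidis and Reid \cite{GaRe} and by Linowitz \cite{Linowitz}.} All orbifolds and manifolds in the following statements are connected, orientable, complete and of finite volume.

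\begin{mainthm}\label{T:A}
Let $d>1$ be squarefree with $d\equiv 1 \pmod 8$. The commensurability class of $\PSL(2,\ZZ[\sqrt{-d}])\backslash\HH$ contains infinitely many isospectral pairs $X^+$, $X^-$ in which $X^+$ has nonempty singular set and $X^-$ is a manifold.
\end{mainthm}

When $d$ is prime we also find the cusp shapes and the length of the singular set (see Theorem~\ref{T:length}). The first case is the following.

\begin{cor*}
Let $\OO=\ZZ[\sqrt{-17}]$ and $\fp=(3,1+\sqrt{-17})$. Let $X^+$ and $X^-$ be the quotients of $\HH$ by the groups of matrices of determinant one in
$$
\mat{\OO}{\fp}{\fp}{\OO}\cup\mat{\fp}{\OO}{\OO}{\fp}
\qquad\text{and}\qquad
\mat{\OO}{\OO}{\fp^2}{\OO}\cup\mat{\fp}{\fp^{-1}}{\fp}{\fp}
$$
respectively. Then $X^+$ and $X^-$ are isospectral, and each has eight cusps. The space $X^-$ is a manifold. The singular set of $X^+$ is a disjoint union of closed geodesics of cone angle $\pi$ and total length $16\log(4+\sqrt{17})$.
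\end{cor*}

One might suspect that the continuous spectrum is what conceals the singular set. Our second result shows that the phenomenon survives its removal.

\begin{mainthm}\label{T:B}
Let $d>0$ be squarefree with $d\equiv 17\pmod{24}$. There are groups $\Gamma^+$, $\Gamma^-$ commensurable with $\PSL(2,\ZZ[\sqrt{-d}])$, and characters $\chi^\pm$ of $\Gamma^\pm$ of order three, such that:
\begin{enumerate}
\item $\Gamma^-$ is torsion-free, $\Gamma^+$ is not, and $\chi^+$ is trivial on every element of finite order;
\item $\Delta$ has compact resolvent on $\hil(\Gamma^+,\chi^+)$ and on $\hil(\Gamma^-,\chi^-)$, and the two spectra agree with multiplicities.
\end{enumerate}
\end{mainthm}

In the other direction, we show that a change of cusp shapes is the only way to hide a singular set. An orbifold with torus cusps that is isospectral to a manifold, and has the same cusp shapes, is itself a manifold (see Corollary~\ref{C:audible}).

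The groups are defined in \S\ref{secGroups}. As in the construction of Vign\'eras \cite{Vigneras}, they are congruence groups that are conjugate locally everywhere but not globally. That one of them contains involutions while the other does not is an instance of \emph{selectivity}, which goes back to Chevalley \cite{Chevalley} and to Chinburg and Friedman \cite{CF}. Selectivity is usually the obstruction that has to be avoided in Vign\'eras' method \cite{LV}. We have to keep it, and still make the spectra agree.

We do this in \S\ref{secDiscrete}. By the work of Labesse and Langlands \cite{LL}, which Rajan \cite{Rajan} applied to isospectrality, the two spectra can differ only through forms induced from Hecke characters of a quadratic extension. Bartel and Page \cite{BP} observed that it can happen that such characters exist, but that none of them contributes to the spectrum on functions. In this way they found closed three-orbifolds that are isospectral on functions and not on one-forms. Theirs is the closest earlier work, and we use their observation. The new ingredient is a choice of level at one prime for which every induced form that occurs among the functions occurs equally often on both sides, although the torsion survives on one side only.

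In \S\ref{secScattering} we compare the scattering determinants by means of Hecke operators. In \S\ref{secTrace} we derive the identity that relates singular sets to cusp shapes, using the trace formula of Elstrodt, Grunewald and Mennicke \cite{EGM} in the form given by Friedman \cite{Friedman}. The main theorems are proved in \S\ref{secMain}.

\section{The Groups and Their Torsion}\label{secGroups}

Throughout the paper $d>1$ is squarefree, $d\equiv1\pmod 8$, and $K=\QQ(\sqrt{-d})$. The ring of integers of $K$ is $\OO=\ZZ[\sqrt{-d}]$, its discriminant is $-4d$, and $\OO^\times=\{\pm1\}$. Let $\Cl$ be the ideal class group and $h$ its order.

Put $L=K(i)=K(\sqrt d)$. The first description shows that $L/K$ is unramified at the odd primes. The second shows that the prime of $K$ above $2$ splits in $L$, because $d$ is a square in $\QQ_2$. Hence $L$ corresponds to a character
$$
\kappa:\Cl\to\{\pm1\}
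$$
of order two, which we also regard as a character of the id\`ele class group. For every prime ideal $\fq$ of $\OO$, including the one above $2$,
\begin{equation}\label{E:kappa}
\kappa(\fq)=1\iff -1\text{ is a square modulo }\fq .
\end{equation}

\begin{as}\label{asOne}
We fix the following data.
\begin{enumerate}
\item A prime $q\equiv3\pmod4$ that splits in $K$, and a prime ideal $\fp$ above it. Thus $\OO_\fp=\ZZ_q$ and $\kappa(\fp)=-1$.
\item A squarefree ideal $\fn\subset\OO$ such that $\ker\kappa$ is generated by $\Cl^2$ and the classes of the prime factors of $\fn$.
\end{enumerate}
\end{as}

The prime factors of $\fn$ split in $L$, so $\fp\nmid\fn$. Ideals as in (2) exist because every class contains a prime ideal. If $d$ is prime, then $[\Cl:\Cl^2]=2$ by genus theory, and we may take $\fn=\OO$.

Define
\begin{align*}
\Gamma^+&=\left\{\smm abce\in\SL(2,K) : a,e\in\OO,\ b\in\OO,\ c\in\fn\right\}/\{\pm I\},\\
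\Gamma^-&=\left\{\smm abce\in\SL(2,K) : a,e\in\OO,\ b\in\fp^{-1},\ c\in\fp\fn\right\}/\{\pm I\}.
\end{align*}
Both groups are commensurable with $\PSL(2,\OO)$, so they are cofinite and their set of cusps is $\PP^1(K)$. Put $\Gq=\PSL(2,\FF_q)$. Regarding the entries as elements of $K_\fp=\QQ_q$, we define homomorphisms $\red_\pm:\Gamma^\pm\to\Gq$ by
$$
\red_+\mat abce=\mat abce\bmod q,\qquad
\red_-\mat abce=\mat a{qb}{c/q}e\bmod q .
$$
They are surjective by strong approximation for $\SL(2)$.

Let $\Hq\subset\Gq$ be the subgroup formed by the diagonal and the antidiagonal matrices. There are $(q-1)/2$ elements of each kind. Set
$$
\Gamma^\pm_\Hq=\red_\pm^{-1}(\Hq),\qquad X^\pm=\Gamma^\pm_\Hq\backslash\HH .
$$

\begin{lem}\label{L:torsion}
\leavevmode
\begin{enumerate}
\item The groups $\Gamma^\pm$ have torus cusps, and their elliptic elements have order $2$ or $3$.
\item $\Gamma^+_\Hq$ contains an element of order $2$, and $\Gamma^-$ does not.
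\item If $q\not\equiv1\pmod3$, then $\Gamma^-_\Hq$ is torsion-free, and every finite subgroup of $\Gamma^+_\Hq$ has order at most $2$.
\item If the prime above $2$ divides $\fn$, then $\Gamma^\pm$ contain no element of order $3$. In particular $\Gamma^-$ is torsion-free.
\end{enumerate}
\end{lem}

\begin{proof}
(1) All traces lie in $\OO$. An element that fixes a point of $\PP^1(K)$ therefore has its eigenvalues in $\OO^\times=\{\pm1\}$, and is not elliptic. An elliptic element has trace in $\OO\cap(-2,2)=\{0,\pm1\}$. Its order is $2$ if the trace is $0$, and $3$ otherwise.

(2) By \eqref{E:kappa} and the Chinese remainder theorem, there is $a\in\fp$ with $1+a^2\in\fn$. Then $\smm a{-1}{1+a^2}{-a}$ lies in $\Gamma^+_\Hq$ and has trace $0$.

Suppose that $\smm abc{-a}$ lies in $\Gamma^-$. Then $-bc=1+a^2$, which is not zero since $i\notin K$. Thus
$$
(1+a^2)\OO=(b\fp)(c\fp^{-1})
$$
is a product of two nonzero integral ideals. By \eqref{E:kappa}, every prime factor $\fq$ of the left side has $\kappa(\fq)=1$. Hence $\kappa(c\fp^{-1})=1$, which contradicts $\kappa(\fp)=-1$.

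(3) If $I+qM\in\SL(2,\ZZ_q)$ with $M$ integral, then $\tr M=-q\det M$. So an element of $\ker\red_\pm$ has trace $\equiv\pm2\pmod{\fp^2}$, and the trace cannot be $0$ or $\pm1$. Every finite subgroup of $\Gamma^\pm_\Hq$ therefore embeds in $\Hq$. The order $q-1$ of $\Hq$ is divisible by neither $3$ nor $4$, and the claim follows from (1) and (2).

(4) The residue field at the prime above $2$ is $\FF_2$. Modulo this prime every element of $\Gamma^\pm$ is upper triangular, so its trace reduces to $0$ and is not $\pm1$.
\end{proof}

\section{The Discrete Spectrum}\label{secDiscrete}

Let $\mu_{q+1}\subset\FF_{q^2}^\times$ be the group of elements of norm one. Since $4\mid q+1$, it contains the square roots $\pm i$ of $-1$. For a character $\theta$ of $\mu_{q+1}$ with $\theta(-1)=1$, define a real class function on $\Gq$ by
\begin{equation}\label{E:R}
R_\theta(x)=
\begin{cases}
q-1 & \text{if } x=1,\\
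-1 & \text{if $x\ne1$ is unipotent},\\
0 & \text{if $x$ has distinct eigenvalues in $\FF_q$},\\
-\theta(\zeta)-\theta(\zeta)^{-1} & \text{if $x$ has eigenvalues $\zeta^{\pm1}\in\mu_{q+1}\setminus\{\pm1\}$}.
\end{cases}
\end{equation}
The permutation representation of $\GL(2,\FF_q)$ on $\PP^1(\FF_q)$ is $1\oplus\St$, where $\St$ is the Steinberg representation. Counting fixed points shows that $R_1=\tr\St-1$.

\begin{defn}
A finite-dimensional unitary representation $\sigma$ of $\Gq$ is \emph{balanced} if
$$
\langle\sigma,R_\theta\rangle:=\frac1{|\Gq|}\sum_{x\in\Gq}\tr\sigma(x)\,R_\theta(x)=0
$$
for every character $\theta$ of $\mu_{q+1}$ with $\theta(i)=1$.
\end{defn}

\begin{thm}\label{T:discrete}
Let $(\sigma,V)$ be balanced. Then every $\lambda\in\RR$ has the same multiplicity as an eigenvalue of $\Delta$ on $\hil(\Gamma^+,\sigma\circ\red_+)$ and on $\hil(\Gamma^-,\sigma\circ\red_-)$.
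\end{thm}

We denote the two multiplicities by $m^+(\lambda)$ and $m^-(\lambda)$. They are finite, because the eigenspaces of the cofinite groups $\ker\red_\pm$ are finite-dimensional. We will express their difference as a trace, and show that the trace vanishes because of a local factor at $\fp$.

\section*{The Adelic Model}

Let $\A=\CC\times\A_f$ be the ad\`ele ring of $K$, and let $G=\GL(2)$. Define a compact open subgroup $U=\prod_vU_v$ of $G(\A_f)$ as follows. For $v\nmid\fp\fn$ let $U_v=\GL(2,\OO_v)$. For $v\mid\fn$ let $U_v$ be the Iwahori subgroup of matrices that are upper triangular modulo $v$. Finally, let
$$
U_\fp=\ZZ_q^\times\cdot\SL(2,\ZZ_q)=\{u\in\GL(2,\ZZ_q):\det u\text{ is a square}\}.
$$
Reducing the $\fp$-component modulo $q$ and modulo scalars gives a homomorphism $U\to\Gq$, which we write as $u\mapsto\bar u$.

The group $\det U$ has index two in $\widehat\OO^\times$, and it does not contain $-1$, since $-1$ is not a square modulo $q$. This has two consequences. First, for every $g\in G(\A_f)$ the group $G(K)\cap gUg^{-1}$ lies in $\SL(2,K)$. We denote its image in $\PSL(2,K)$ by $\Gamma_g$, and put $\red_g(\gamma)=\overline{g^{-1}\gamma g}$. Second, by strong approximation the determinant induces a bijection
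\begin{equation}\label{E:components}
G(K)\backslash G(\A_f)/U\ \cong\ K^\times\backslash\A_f^\times/\det U=\Cl .
\end{equation}
Let $g_+=1$, and let $g_-$ be $\diag(1,q)$ at $\fp$ and $1$ elsewhere. Then
$$
(\Gamma_{g_\pm},\red_{g_\pm})=(\Gamma^\pm,\red_\pm),\qquad \kappa(\det g_\pm)=\pm1 .
$$

Let $\hil(\sigma)$ be the space of functions $F:\HH\times G(\A_f)\to V$ that satisfy
$$
F(\gamma P,\gamma gu)=\sigma(\bar u)^{-1}F(P,g)\qquad(\gamma\in G(K),\ u\in U)
$$
and are square integrable on the quotient. By \eqref{E:components} we have $\hil(\sigma)=\bigoplus_{c\in\Cl}\hil_c$, where $\hil_c$ consists of the functions supported on the double coset $c$. If $g$ lies in that double coset, then $F\mapsto F(\,\cdot\,,g)$ identifies $\hil_c$ with $\hil(\Gamma_g,\sigma\circ\red_g)$.

Let $J$ be multiplication by $\kappa(\det g)$. It commutes with $\Delta$, so it acts on each eigenspace $\hil(\sigma)_\lambda$.

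\begin{lem}\label{L:components}
The trace of $J$ on $\hil(\sigma)_\lambda$ is $\frac h2\left(m^+(\lambda)-m^-(\lambda)\right)$.
\end{lem}

\begin{proof}
Consider the scalar matrices $z\in\A_f^\times$, and for each $\fq\mid\fn$ the element $w_\fq$ that is $\smm01{\varpi}0$ at $\fq$ and $1$ elsewhere, where $\varpi$ is a uniformizer. These elements normalize $U$, and conjugation by them does not change $\bar u$. Right translation by each of them is therefore an automorphism of $\hil(\sigma)$ that commutes with $\Delta$. It permutes the summands $\hil_c$, shifting $c$ by the class of $z^{-2}$ or of $\fq^{-1}$.

By Assumption~\ref{asOne} these classes generate $\ker\kappa$. Hence $\lambda$ has multiplicity $m^\pm(\lambda)$ on each of the $h/2$ summands with $\kappa(c)=\pm1$. On such a summand $J=\pm1$.
\end{proof}

\section*{The Local Trace}

Let $E=\QQ_q(i)$, the unramified quadratic extension of $\QQ_q$. It is the completion of $L$ at the unique prime above $\fp$, and $\kappa_\fp$ is the unramified quadratic character of $\QQ_q^\times$. For a unitary character $\xi$ of $E^\times$, let $\pi(\xi)$ be the irreducible smooth representation of $\GL(2,\QQ_q)$ whose Langlands parameter is induced from $\xi$. Put $U(q)=I+qM_2(\ZZ_q)$. We need two standard facts; see \cite[\S\S6.4, 11.5, 19.1, 33--34]{BH}.

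\begin{itemize}
\item[(L1)] If $\xi=\mu\circ N_{E/\QQ_q}$, then $\pi(\xi)$ is the irreducible principal series representation attached to the pair $(\mu,\mu\kappa_\fp)$.
\item[(L2)] Otherwise $\pi(\xi)$ is supercuspidal. If it has a nonzero $U(q)$-fixed vector, then the restriction of $\xi$ to $\OO_E^\times$ factors through $\FF_{q^2}^\times$, and $\pi(\xi)^{U(q)}$ is the irreducible cuspidal representation of $\GL(2,\FF_q)$ attached to that character.\footnote{The correspondence involves a twist of $\xi$ by an unramified character, which does not affect the restriction to $\OO_E^\times$.} When $\xi(-1)=1$, its character on $\Gq$ is $R_\theta$ with $\theta=\xi|_{\mu_{q+1}}$.
\end{itemize}

\begin{lem}\label{L:local}
Let $\sigma$ be balanced, let $\xi(i)=1$, and put $\pi=\pi(\xi)$. Let $A$ be an operator on $\pi$ such that $A\pi(x)=\kappa_\fp(\det x)\pi(x)A$ for all $x\in\GL(2,\QQ_q)$. Then $A\otimes1$ has trace zero on $(\pi\otimes V)^{U_\fp}$.
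\end{lem}

\begin{proof}
We may assume that $(\pi\otimes V)^{U_\fp}\ne0$. The kernel of $U_\fp\to\Gq$ is $\ZZ_q^\times\cdot U(q)$. Hence the central character of $\pi$ is trivial on $\ZZ_q^\times$, the space $M=\pi^{U(q)}$ is not zero, and
$$
(\pi\otimes V)^{U_\fp}=(M\otimes V)^\Gq .
$$
In case (L2) this space has dimension $\langle\sigma,R_\theta\rangle$, where $\theta(i)=\xi(i)=1$. That number is zero, so case (L2) does not occur.

We are therefore in case (L1). The central character is $\mu^2\kappa_\fp$, so $\mu^2$ is trivial on $\ZZ_q^\times$ and $\mu\circ\det$ is trivial on $U_\fp$. Twisting $\pi$ by $\mu^{-1}\circ\det$ changes neither the action of $U_\fp$ nor the hypothesis on $A$, so we may take $\mu=1$. Then $M=1\oplus\St$ as a representation of $\GL(2,\FF_q)$. Since $A$ commutes with $\GL(2,\ZZ_q)$, it acts on the two summands by scalars $e_0$ and $e_1$.

The vectors fixed by the Iwahori subgroup form a plane in $M$, with one line in each summand. This plane is preserved by $w=\smm01q0$. As $\kappa_\fp(\det w)=-1$, we have $\pi(w)^{-1}A\pi(w)=-A$, so the trace $e_0+e_1$ of $A$ on the plane is zero. The trace that we want is thus
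$$
e_0\dim V^\Gq+e_1\dim(\St\otimes V)^\Gq=e_1\langle\sigma,R_1\rangle=0 . \qedhere
$$
\end{proof}

\section*{Completion of the Proof of Theorem \ref{T:discrete}}

Put $\mathcal L=L^2(\CC^\times G(K)\backslash G(\A))$, where $\CC^\times$ is the center of $G(\CC)$. Since $\HH=G(\CC)/\CC^\times\mathrm U(2)$, we have
$$
\hil(\sigma)=(\mathcal L\otimes V)^{\mathrm U(2)\times U}.
$$
We use the following two global results.

\begin{itemize}
\item[(G1)] The discrete part of $\mathcal L$ is the orthogonal sum of cuspidal representations and characters $\mu\circ\det$, each with multiplicity one. Its orthogonal complement is given by Eisenstein integrals, and contributes no eigenfunctions of $\Delta$ (\cite[Proposition 11.1.1]{JL}, \cite[\S\S4--5]{GJ}).
\item[(G2)] If a unitary cuspidal representation $\pi$ is isomorphic to $\pi\otimes(\kappa\circ\det)$, then it is automorphically induced from a unitary character $\xi=\prod_w\xi_w$ of $L^\times\backslash\A_L^\times$ \cite[Proposition 6.5]{LL}. If $v$ splits in $L$ as $w_1,w_2$, then $\pi_v$ is the irreducible principal series attached to $(\xi_{w_1},\xi_{w_2})$. If there is only one place $w$ above $v$, then the parameter of $\pi_v$ is induced from $\xi_w$ \cite[\S12]{JL}.
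\end{itemize}

By (G1), the eigenspace $\hil(\sigma)_\lambda$ is a finite orthogonal sum of nonzero spaces
$$
W_\pi=(\pi\otimes V)^{\mathrm U(2)\times U},
$$
where $\pi$ runs over pairwise non-isomorphic irreducible subspaces of $\mathcal L$. The operator $J$ carries $\pi$ onto the subspace isomorphic to $\pi\otimes(\kappa\circ\det)$. Hence it permutes the $W_\pi$, and only those with $\pi\cong\pi\otimes(\kappa\circ\det)$ contribute to its trace. Fix such a $\pi$. It is not one-dimensional, so it is cuspidal. Let $\xi$ be as in (G2).

We claim that $\xi_w(i)=1$ at every place $w$ of $L$ not above $\fp$. Let $v$ be the place of $K$ below $w$.
\begin{itemize}
\item If $v=\infty$, then $v$ splits and $\pi_v$ has a $\mathrm U(2)$-fixed vector. So $\xi_w$ is trivial on the unit circle.
\item If $v\mid\fn$, then $v$ splits, and $\pi_v$ is a principal series representation with an Iwahori-fixed vector. So $\xi_w$ is unramified.
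\item At the remaining places $\pi_v$ is unramified. So is its parameter, and hence so is $\xi_w$.
\end{itemize}
This proves the claim. Since $i\in L^\times$, we have $\prod_w\xi_w(i)=1$. Therefore the component of $\xi$ above $\fp$ is also trivial at $i$, and Lemma~\ref{L:local} applies to $\pi_\fp$.

Write $\pi=\pi_\fp\otimes\pi'$ on the level of admissible representations. Since $\pi_\fp\cong\pi_\fp\otimes(\kappa_\fp\circ\det)$, there is an invertible operator $A$ on $\pi_\fp$ as in Lemma~\ref{L:local}. The operator $(A^{-1}\otimes1)J$ commutes with $\GL(2,\QQ_q)$, so Schur's lemma gives $J=A\otimes J'$ for an operator $J'$ on $\pi'$. It commutes with $U'=\mathrm U(2)\times\prod_{v\ne\fp}U_v$, because $\kappa\circ\det$ is trivial on $U'$. Hence
$$
\tr\left(J\mid W_\pi\right)=\tr\left(A\otimes1\mid(\pi_\fp\otimes V)^{U_\fp}\right)\cdot\tr\big(J'\mid(\pi')^{U'}\big)=0 .
$$
Thus $J$ has trace zero on $\hil(\sigma)_\lambda$, and Lemma~\ref{L:components} gives $m^+(\lambda)=m^-(\lambda)$. \qed

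\section*{Two Balanced Representations}

\begin{lem}\label{L:balanced}
\leavevmode
\begin{enumerate}
\item The permutation representation of $\Gq$ on the cosets of $\Hq$ is balanced.
\item If $q=3$, so that $\Gq\cong A_4$, then each character of $\Gq$ of order three is balanced.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Frobenius reciprocity we must show that $\sum_{x\in\Hq}R_\theta(x)=0$ when $\theta(i)=1$. The identity contributes $q-1$, and the other diagonal elements contribute $0$. Each of the $(q-1)/2$ antidiagonal elements has eigenvalues $\pm i$, and contributes $-2$.

(2) Here $\mu_{q+1}$ is generated by $i$, so only $\theta=1$ has to be considered. The restriction of $\St$ to $A_4$ is irreducible of dimension three. A nontrivial one-dimensional character is therefore orthogonal to $R_1=\tr\St-1$.
\end{proof}

\begin{cor}\label{C:eigenvalues}
The groups $\Gamma^+_\Hq$ and $\Gamma^-_\Hq$ have the same eigenvalues with the same multiplicities.
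\end{cor}

\begin{proof}
Let $\sigma$ be the representation in Lemma~\ref{L:balanced}(1). Since $\red_\pm$ is surjective, $\sigma\circ\red_\pm$ is induced from the trivial representation of $\Gamma^\pm_\Hq$. Taking the coordinate at the trivial coset identifies $\hil(\Gamma^\pm,\sigma\circ\red_\pm)$ with $L^2(X^\pm)$, compatibly with $\Delta$. Now apply Theorem~\ref{T:discrete}.
\end{proof}

\section{The Scattering Determinant}\label{secScattering}

Let $\phi^\pm$ be the scattering determinant of $\Gamma^\pm_\Hq$.

\begin{prop}\label{P:scattering}
The quotient $\phi^-/\phi^+$ is constant.
\end{prop}

We will see in \S\ref{secTrace} that the constant is $1$. For the proof, let $U_\Hq=\{u\in U:\bar u\in\Hq\}$, and put
$$
Y=G(K)\backslash\left(\HH\times G(\A_f)\right)/U_\Hq=Y^+\sqcup Y^-,
$$
where $Y^\pm$ is the part on which $\kappa(\det g)=\pm1$. The group $U_\Hq$ contains the scalars $\ZZ_q^\times$ at $\fp$, so $\det U_\Hq=\det U$ and the components of $Y$ are again indexed by $\Cl$. The right translations in the proof of Lemma~\ref{L:components} normalize $U_\Hq$, and act on $Y$ by isometries. Hence $Y^\pm$ is a disjoint union of $h/2$ copies of $X^\pm$. Its scattering matrix $\smat^\pm(s)$ is block diagonal, with determinant $\phi^\pm(s)^{h/2}$.

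Let $B\subset G$ be the group of upper triangular matrices, and let $N$ be the group of matrices $n(x)=\smm1x01$. The set of cusps of $Y$ is
$$
\cusps=B(K)\backslash G(\A_f)/U_\Hq=B(K)N(\A_f)\backslash G(\A_f)/U_\Hq=\cusps^+\sqcup\cusps^- ,
$$
where the second equality holds because $K$ is dense in $\A_f$. The cusp represented by $g$ is the point $\infty$ of $\HH\times\{g\}$. Its lattice of translations is $\Lambda_g=K\cap\widehat\Lambda_g$, where
$$
\widehat\Lambda_g=\{x\in\A_f:n(x)\in gU_\Hq g^{-1}\},
$$
and its normalized height is $y_g=r/|\Lambda_g|^{1/2}$. The area $|\Lambda_g|$ is inversely proportional to the Haar measure of $\widehat\Lambda_g$.

Let $F$ be a function on $Y$ with $\Delta F=(1-s^2)F$, where $s\neq 0$. Write $F_0(r,g)$ for the mean value of the periodic function $z\mapsto F(z+rj,g)$. Both $F_0(r,g)$ and $y_g$ are unchanged when $g$ is multiplied on the left by $N(\A_f)$. We have
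$$
F_0(r,g)=a_F(g)\,y_g^{1+s}+b_F(g)\,y_g^{1-s}
$$
with functions $a_F$ and $b_F$ on $\cusps$.

Choose a prime $\ell\equiv3\pmod4$, different from $q$, that splits in $K$. Let $\fl$ be a prime above it, with uniformizer $\varpi$. Then $\kappa(\fl)=-1$, and $\fl\nmid\fp\fn$. Let $t$ and $t'$ be the elements $\diag(\varpi,1)$ and $\diag(1,\varpi)$ of $G(K_\fl)$. They normalize $B(K)N(\A_f)$, so left multiplication by either one is a bijection $\cusps^-\to\cusps^+$. The Hecke operator
$$
(T_\fl F)(P,g)=\sum_{x\in\OO_\fl/\fl}F\left(P,\,g\smm{\varpi}x01\right)+F(P,gt')
$$
commutes with $\Delta$, preserves polynomial growth in the cusps, and takes functions on $Y^+$ to functions on $Y^-$.

\begin{lem}\label{L:hecke}
For a function $a$ on $\cusps^+$, define a function on $\cusps^-$ by
$$
(D(s)a)(g)=\ell^{(1-s)/2}a(tg)+\ell^{(1+s)/2}a(t'g).
$$
If $F$ is a function on $Y^+$ as above, then $a_{T_\fl F}=D(s)a_F$ and $b_{T_\fl F}=D(-s)b_F$.
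\end{lem}

\begin{proof}
By the Iwasawa decomposition, each cusp has a representative $g$ whose component at $\fl$ is upper triangular. Then $g\smm{\varpi}x01\in N(\A_f)tg$ and $gt'\in N(\A_f)t'g$. Hence
$$
(T_\fl F)_0(r,g)=\ell\,F_0(r,tg)+F_0(r,t'g).
$$
Moreover $\widehat\Lambda_{tg}=\varpi\widehat\Lambda_g$ and $\widehat\Lambda_{t'g}=\varpi^{-1}\widehat\Lambda_g$. So $y_{tg}=\ell^{-1/2}y_g$ and $y_{t'g}=\ell^{1/2}y_g$. The lemma follows on comparing the coefficients of $y_g^{1\pm s}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:scattering}]
Let $s>1$ be real. For each function $a$ on $\cusps^\pm$ there is a solution $F$ of $\Delta F=(1-s^2)F$ on $Y^\pm$, of polynomial growth, with $a_F=a$. It is a linear combination of Eisenstein series, and $b_F=\smat^\pm(s)a$. It is also unique: a solution of polynomial growth with $a_F=0$ is square integrable, and so vanishes because $1-s^2<0$.

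Applying this to $F$ and $T_\fl F$, and using Lemma~\ref{L:hecke}, we obtain
$$
\smat^-(s)D(s)=D(-s)\smat^+(s).
$$
Up to the factor $\ell^{1/2}$, the coefficient of $\ell^{s/2}$ in $D(s)$ is a permutation matrix. Thus $\det D(s)$ is a nonzero Laurent polynomial in $\ell^{s/2}$. By analytic continuation,
$$
\left(\frac{\phi^-(s)}{\phi^+(s)}\right)^{h/2}=\frac{\det D(-s)}{\det D(s)}\qquad(s\in\CC).
$$
The left side therefore has the period $4\pi i/\log\ell$. It does not depend on $\ell$, and there are infinitely many admissible primes $\ell$. Any two of them give periods with irrational real ratio. A meromorphic function with two such periods is constant.
\end{proof}

\section{The Elliptic and Parabolic Terms of the Trace Formula}\label{secTrace}

In this section $\Gamma$ is an arbitrary cofinite Kleinian group with torus cusps. We attach two real numbers to it.

Let $R\in\Gamma$ be elliptic, with rotation angle $\vartheta(R)$. Since $R$ fixes no cusp, its centralizer contains loxodromic elements. Let $l(R)$ be the least translation length among them, and let $w(R)$ be the order of a maximal finite subgroup of the centralizer. Put
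$$
\E(\Gamma)=\sum_{\{R\}}\frac{l(R)}{4\,w(R)\sin^2(\vartheta(R)/2)},
$$
where the sum is over the finitely many elliptic conjugacy classes. Thus $\E(\Gamma)\ge0$, with equality exactly when $\Gamma$ is torsion-free.

For a lattice $\Lambda\subset\CC$ similar to $\ZZ\oplus\ZZ\tau$, with $\I(\tau)>0$, put
$$
\delta(\Lambda)=\log\left(\I(\tau)\,|\eta(\tau)|^4\right),
$$
where $\eta$ is Dedekind's function. This depends only on the similarity class of $\Lambda$. Let $\delta(\Gamma)=\sum_{\alpha=1}^k\delta(\Lambda_\alpha)$.

\begin{thm}\label{T:trade}
Let $\Gamma_1$ and $\Gamma_2$ be cofinite Kleinian groups with torus cusps. Suppose that they have the same eigenvalues with the same multiplicities, and that $\phi_1/\phi_2$ is constant. Then they have the same covolume and the same number of cusps, $\phi_1=\phi_2$, and
\begin{equation}\label{E:trade}
\E(\Gamma_1)-\E(\Gamma_2)=\tfrac12\left(\delta(\Gamma_1)-\delta(\Gamma_2)\right).
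\end{equation}
\end{thm}

We first recall the trace formula. For a lattice $\Lambda$ of area $|\Lambda|$, define $c(\Lambda)$ by
\begin{equation}\label{E:latticesum}
\sum_{\mu\in\Lambda,\ 0<|\mu|^2\le x}\frac1{|\mu|^2}=\frac\pi{|\Lambda|}\left(\log x+c(\Lambda)\right)+O(x^{-1/2})\qquad(x\to\infty).
\end{equation}
Let $f\in C_c^\infty(\RR)$ be even, and put $\hat f(t)=\int_\RR f(x)e^{itx}\,dx$. Suppose that $f$ vanishes at the translation length of every loxodromic element of $\Gamma$. Write the eigenvalues as $1+t_m^2$. Let $\psi$ be the digamma function and $\gamma_0$ Euler's constant. The trace formula (\cite[Theorem 6.5.1]{EGM}; we use the form for several cusps in \cite[Theorem 3.1]{Friedman}, with the trivial representation) then reads\footnote{In \cite{Friedman} the cusp lattices are scaled to the form $\ZZ\oplus\ZZ\tau$. The scaling does not matter. Multiplying the coordinates at one cusp by $u>0$ multiplies $\phi(s)$ by $u^{2s}$ and lowers $c(\Lambda_\alpha)$ by $2\log u$, so both sides of \eqref{E:trace} decrease by $f(0)\log u$.}
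\begin{multline}\label{E:trace}
\sum_m\hat f(t_m)-\frac1{4\pi}\int_\RR\hat f(t)\frac{\phi'}{\phi}(it)\,dt
=-\frac{\vol(\Gamma\backslash\HH)}{2\pi}f''(0)-\frac k{2\pi}\int_\RR\hat f(t)\psi(1+it)\,dt\\
+f(0)\left(\E(\Gamma)+\sum_{\alpha=1}^k\left(\frac{c(\Lambda_\alpha)}2-\gamma_0\right)\right)
+\frac{k-\tr\smat(0)}4\,\hat f(0).
\end{multline}

\begin{lem}\label{L:kronecker}
If $\Lambda$ has area one, then $c(\Lambda)=2\gamma_0-\log4-\delta(\Lambda)$.
\end{lem}

\begin{proof}
Partial summation in \eqref{E:latticesum} gives $\sum_{\mu\ne0}|\mu|^{-2s}=\pi/(s-1)+\pi c(\Lambda)+o(1)$ as $s\to1^+$. Compare this with Kronecker's first limit formula \cite[Chapter I, \S1]{Siegel}, which for a lattice of area one states that
\begin{equation}\label{E:kronecker}
\sum_{\mu\in\Lambda\setminus\{0\}}|\mu|^{-2s}=\frac\pi{s-1}+\pi\left(2\gamma_0-\log4-\delta(\Lambda)\right)+O(s-1). \qedhere
\end{equation}
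\end{proof}

\begin{proof}[Proof of Theorem \ref{T:trade}]
Fix an even $f\in C_c^\infty(\RR)$ for which $f(0)$, $f''(0)$ and $\hat f(0)$ are all nonzero, and put $f_\epsilon(x)=f(x/\epsilon)$. The translation lengths of the loxodromic elements of a cofinite group are bounded away from zero. So for small $\epsilon>0$, formula \eqref{E:trace} applies to $f_\epsilon$ and to both groups. The two left sides are equal by hypothesis. Subtracting the right sides, we get
\begin{equation}\label{E:scaling}
0=C_1\epsilon^{-2}+C_2\int_\RR\hat f(t)\,\psi(1+it/\epsilon)\,dt+C_3+C_4\,\epsilon .
\end{equation}
Here $C_1$, $C_2$, $C_3$, $C_4$ do not depend on $\epsilon$. By Lemma~\ref{L:kronecker}, they are nonzero multiples of the differences, between the two groups, of the quantities
$$
\vol(\Gamma\backslash\HH),\qquad k,\qquad \E(\Gamma)-\tfrac12\delta(\Gamma)-k\log2,\qquad k-\tr\smat(0).
$$
Since $\psi(1+it)=\log(1+|t|)+O(1)$ for real $t$, the integral in \eqref{E:scaling} equals $2\pi f(0)\log(1/\epsilon)+O(1)$. Letting $\epsilon\to0$, we find in turn that $C_1$, $C_2$, $C_3$ and $C_4$ vanish.

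This proves \eqref{E:trade}, and shows that the covolume, $k$ and $\tr\smat(0)$ agree. Finally $\smat(0)^2=I$, so $\phi(0)=(-1)^{(k-\tr\smat(0))/2}$. Hence $\phi_1(0)=\phi_2(0)\neq0$, and the constant $\phi_1/\phi_2$ is $1$.
\end{proof}

\begin{cor}\label{C:audible}
Let $\Gamma_1$ and $\Gamma_2$ be isospectral cofinite Kleinian groups with torus cusps, and let $\Gamma_2$ be torsion-free. Then $\delta(\Gamma_1)\ge\delta(\Gamma_2)$, with equality if and only if $\Gamma_1$ is torsion-free. In particular, $\Gamma_1$ is torsion-free if the two groups have the same cusp tori up to similarity.
\end{cor}

\begin{proof}
By \eqref{E:trade}, $\delta(\Gamma_1)-\delta(\Gamma_2)=2\E(\Gamma_1)$.
\end{proof}

\section{The Isospectral Pairs}\label{secMain}

\begin{proof}[Proof of Theorem \ref{T:A}]
Choose $\fn$ as in Assumption~\ref{asOne}. Let $q$ be a prime that splits in $K$, with $q=3$ or $q\equiv11\pmod{12}$. The congruence says that neither $-1$ nor $-3$ is a square modulo $q$. Since $-1$, $-3$ and $-d$ are independent modulo squares in $\QQ^\times$, there are infinitely many such primes.

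By Lemma~\ref{L:torsion}, the spaces $X^\pm$ have torus cusps, $X^+$ has nonempty singular set, and $X^-$ is a manifold. By Corollary~\ref{C:eigenvalues} and Proposition~\ref{P:scattering}, the hypotheses of Theorem~\ref{T:trade} hold. Hence $X^+$ and $X^-$ are isospectral. Finally,
$$
[\Gamma^+:\Gamma^+_\Hq]=[\Gq:\Hq]=q(q+1)/2,
$$
and $\Gamma^+$ does not depend on $q$. So different primes $q$ give pairs of different volume.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
Since $d\equiv2\pmod3$, the prime $q=3$ splits in $K$. The prime above $2$ lies in $\ker\kappa$, so we may choose $\fn$ to be divisible by it. Let $\chi$ be a character of $\Gq\cong A_4$ of order three, and put $\chi^\pm=\chi\circ\red_\pm$.

By Lemma~\ref{L:torsion}, $\Gamma^-$ is torsion-free, $\Gamma^+$ is not, and all elliptic elements of $\Gamma^+$ have order two. A character of order three is trivial on them. This proves (1).

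Let $N_\zeta\subset\SL(2)$ be the unipotent group fixing a cusp $\zeta\in\PP^1(K)$. Since $N_\zeta(K)$ is dense in $N_\zeta(\A_f)$, the stabilizer of $\zeta$ in $\Gamma^\pm$ has the same image in $\Gq$ as the group $g_\pm^{-1}N_\zeta(K_\fp)g_\pm\cap\SL(2,\ZZ_3)$. That group is conjugate in $\SL(2,\ZZ_3)$ to $N(\ZZ_3)$, so its image has order three. The character $\chi$ is nontrivial on every subgroup of order three. Thus $\chi^\pm$ is nontrivial on the stabilizer of every cusp.

For such a character the resolvent of $\Delta$ on $\hil(\Gamma^\pm,\chi^\pm)$ is of Hilbert--Schmidt type \cite[\S2]{Friedman}, and the spectrum consists of eigenvalues only. The two spectra agree by Lemma~\ref{L:balanced}(2) and Theorem~\ref{T:discrete}.
\end{proof}

\section*{The Cusps and the Length of the Singular Set}

Let $h_d$ and $\varepsilon_d>1$ be the class number and the fundamental unit of the real quadratic field $\QQ(\sqrt d)$. The ideals in a class $c\in\Cl$ are similar lattices in $\CC$, so $\delta(c)$ is defined. We say that a cusp has \emph{type} $c$ if its lattice is a complex multiple of an ideal in $c$.

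\begin{thm}\label{T:length}
Suppose that $d$ is prime, $\fn=\OO$, and $q\not\equiv1\pmod3$.
\begin{enumerate}
\item $X^+$ has $q+1$ cusps of each type $c$ with $\kappa(c)=-1$, and $X^-$ has $q+1$ cusps of each type $c$ with $\kappa(c)=1$. There are no other cusps. No cusp torus of $X^+$ is similar to a cusp torus of $X^-$.
\item The singular set of $X^+$ is a disjoint union of closed geodesics of cone angle $\pi$, and its total length is $4(q+1)h_d\log\varepsilon_d$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The group $\Gamma^\pm$ is the group of automorphisms of determinant one, modulo $\pm I$, of the module $M=\OO\oplus\fa$, where $\fa=\OO$ for $\Gamma^+$ and $\fa=\fp$ for $\Gamma^-$. The map $\red_\pm$ is given by the action on $M/\fp M$.

A cusp is a line $W\subset K^2$. The submodule $M\cap W$ is a direct summand of $M$. If it is isomorphic to the ideal $\fb$, then a complement is isomorphic to $\fa\fb^{-1}$. By Steinitz's theorem, $W\mapsto[\fb]$ is a bijection from the cusp classes of $\Gamma^\pm$ onto $\Cl$. The stabilizer of $W$ is
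$$
\Hom_\OO(\fa\fb^{-1},\fb)\cong\fb^2\fa^{-1}.
$$
Its intersection with $\ker\red_\pm$ is $\fp\fb^2\fa^{-1}$, and its image in $\Gq$ has order $q$. As $q\nmid|\Hq|$, this image acts freely on the $q(q+1)/2$ cosets of $\Hq$. So $X^\pm$ has $(q+1)/2$ cusps above $W$, each of type $[\fp\fb^2\fa^{-1}]$.

This type is $[\fp\fb^2]$ for $X^+$ and $[\fb^2]$ for $X^-$. Squaring is a two-to-one map of $\Cl$ onto $\ker\kappa$, and $\kappa(\fp)=-1$. The count of cusps follows. Two ideals are similar lattices only if their classes are equal or inverse to each other, and then they have the same value of $\kappa$. This proves the last statement of (1).

(2) By Lemma~\ref{L:torsion}, all nontrivial isotropy groups of $X^+$ have order two, and no elliptic axis ends in a cusp. The singular set is therefore a disjoint union of closed geodesics of cone angle $\pi$, one for each elliptic conjugacy class $\{R\}$. No element reverses the axis of $R$, since together with $R$ it would generate a group of order four. So the corresponding geodesic has length $l(R)$, while $w(R)=2$ and $\vartheta(R)=\pi$. The total length is thus $8\E(\Gamma^+_\Hq)$. Since $\E(\Gamma^-_\Hq)=0$, formula \eqref{E:trade} and part (1) give
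\begin{equation}\label{E:length}
8\E(\Gamma^+_\Hq)=4\left(\delta(\Gamma^+_\Hq)-\delta(\Gamma^-_\Hq)\right)=-4(q+1)\sum_{c\in\Cl}\kappa(c)\delta(c).
\end{equation}

The last sum was evaluated by Kronecker (see \cite[Chapter II]{Siegel}), and we recall how. An ideal $\fb$ has area $N(\fb)\sqrt d$. If $\Lambda_c$ denotes an ideal of the class $c$ rescaled to area one, then
$$
L(s,\kappa)=\tfrac12\,d^{-s/2}\sum_{c\in\Cl}\kappa(c)\sum_{\mu\in\Lambda_c\setminus\{0\}}|\mu|^{-2s}.
$$
Since $\sum_c\kappa(c)=0$, formula \eqref{E:kronecker} gives $L(1,\kappa)=-\frac\pi{2\sqrt d}\sum_c\kappa(c)\delta(c)$. On the other hand, $L(s,\kappa)=\zeta_L(s)/\zeta_K(s)$ is the product of the Dirichlet $L$-functions attached to $\QQ(i)$ and $\QQ(\sqrt d)$. The class number formula gives
$$
L(1,\kappa)=\frac\pi4\cdot\frac{2h_d\log\varepsilon_d}{\sqrt d}.
$$
Hence $\sum_c\kappa(c)\delta(c)=-h_d\log\varepsilon_d$, and (2) follows from \eqref{E:length}.
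\end{proof}

For $d=17$ we have $h=4$, $h_d=1$ and $\varepsilon_d=4+\sqrt{17}$, and the prime $q=3$ splits in $K$. With $\fn=\OO$ and $\fp=(3,1+\sqrt{-17})$, the groups $\Gamma^\pm_\Hq$ are the two groups displayed in the introduction. The corollary stated there follows from Theorem~\ref{T:length} and the proof of Theorem~\ref{T:A}.

\begin{rem}
The pairs $X^\pm$ cannot be obtained by Sunada's method \cite{Sunada}. Whether a subgroup of finite index has torsion is determined by its permutation character, which is the same for the two members of a Sunada pair.
\end{rem}

\begin{rem}
For the characters of Theorem~\ref{T:B}, the constants $c(\Lambda_\alpha)$ in the trace formula are replaced by lattice sums twisted by a character. Friedman \cite{Friedman} evaluates these by Kronecker's second limit formula. In both settings the cusps are essential, by the theorem of Gordon and Rossetti. Our results say nothing about closed orbifolds and manifolds that are not locally isometric.
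\end{rem}

\end{document}
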